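\documentclass[a4paper,reqno]{amsart}

\usepackage[a4paper,width={16cm},left=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[On the linear minimizers of the vectorial Bernoulli problem]
{On the linear minimizers of the vectorial Bernoulli problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


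\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of
Siclari and Velichkov that characterizes the linear global minimizers of the
vectorial Bernoulli functional. The argument is the same for every rank and
every dimension, and it also recovers their later explicit formula for the
minimality threshold. It consists of an inequality for the divergence and of
one competitor, built from a scalar obstacle problem in the unit ball.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $d,k\ge1$ and $\Lambda>0$. The vectorial Bernoulli energy of a map
$U\in H^1(D,\R^k)$ on an open set $D\subset\R^d$ is
\[
J_\Lambda(U,D):=\int_D|\nabla U|^2\,dx+\Lambda|\Omega_U\cap D|,
\qquad\text{where}\quad \Omega_U:=\{U\neq0\}.
\]

\begin{definition}[Global minimizers]\label{def_global}
A map $U\in H^1_{loc}(\R^d,\R^k)$ is called a global minimizer of $J_\Lambda$
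when
\[
J_\Lambda(U,B_R)\le J_\Lambda(U-W,B_R)
\quad\text{for all } R>0 \text{ and all } W\in H^1_0(B_R,\R^k).
\]
\end{definition}

\noindent{\it Linear blow-ups.}
Mazzoleni, Terracini and Velichkov \cite{MTV} showed that the blow-ups of a
minimizer $U$, at a free boundary point where $\Omega_U$ has density one, are
linear global minimizers. We refer to \cite{DESV} for the rectifiability of
the set of these points and to \cite{TV} for a survey. One is thus led to
determine, for a nonzero $k\times d$ matrix $A=(a_{i,j})\in\R^{k,d}$, the
threshold
\[
\Lambda^*(A):=\sup\{\Lambda>0: Ax\text{ is a global minimizer of }J_\Lambda\}.
\]
Two norms of $A$ play a role. If $n=\rk(A)$ and $\sigma_1,\dots,\sigma_n$ are
the positive singular values of $A$, we write
\[
\norm{A}^2:=\sum_{i,j}a_{i,j}^2=\sum_{i=1}^n\sigma_i^2
\qquad\text{and}\qquad
\norm{A}_*:=\Tr\sqrt{A^TA}=\sum_{i=1}^n\sigma_i .
\]

\noindent{\it About the characterization of the threshold.}
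The bound $\Lambda^*(A)\ge\norm{A}^2$, with equality in rank one, is due to
\cite{MTV}. Siclari and Velichkov \cite[Theorem 1.4]{SV1} discovered that the
bound is strict in every higher rank. They did so by identifying
$\Lambda^*(A)$ with the value of a capacitary problem posed in the space
\[
D^{1,2}(\R^n,\R^k):=\{W\in H^1_{loc}(\R^n,\R^k):|\nabla W|\in L^2(\R^n)\}.
\]

\noindent{\it About the value of the threshold.}
In \cite{SV2} the same authors solved the capacitary problem among maps that
decay at infinity: the minimizer is unique, its contact set is an ellipsoid,
and its energy is $\norm{A}_*^2$. Combining this with
\cite[Theorem 1.4]{SV1}, they obtained $\Lambda^*(A)=\norm{A}_*^2$; see
\cite[Theorem 1.7]{SV2}, where the threshold is called $\Lambda^{**}(A)$.
\medskip

Our purpose is to give a direct proof of the following statement, which
contains both the main theorem of \cite{SV1} and this formula. No result of
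\cite{MTV,SV1,SV2} is used in the proof.

\begin{theorem}[Siclari--Velichkov]\label{theo_main}
Suppose that $A\in\R^{k,d}$ has rank $n\ge1$, and write $A=[A_1,0]\,Q$ with
$A_1\in\R^{k,n}$ and $Q\in\R^{d,d}$ orthogonal. Then
\begin{equation}\label{eq_main}
\Lambda^*(A)
=\inf\left\{\int_{\R^n}|\nabla W|^2\,dy:
W\in D^{1,2}(\R^n,\R^k),\ |\{W(y)=A_1y\}|=1\right\}
=\norm{A}_*^2 .
\end{equation}
In particular:
\begin{itemize}
\item $\Lambda^*(A)>\norm{A}^2$ when $n>1$;
\item $\Lambda^*(A)=\norm{A}^2$ when $n=1$.
\end{itemize}
\end{theorem}

\begin{remark}
As in \cite{SV1}, no decay at infinity is imposed in \eqref{eq_main}. We prove
the lower bound in all of $D^{1,2}$ and the upper bound with compactly
supported maps. Hence the infimum is the same in every intermediate class,
including the one used in \cite{SV2}.
\end{remark}

\subsection{Strategy of the proof and organization of the paper}

Theorem \ref{theo_main} amounts to saying that $\norm{A}_*^2$ is the best
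constant $\Lambda$ in the inequality
\[
\int_{\R^d}|\nabla W|^2\,dx\ge\Lambda\,|\{W(x)=Ax\}| .
\]
That this constant is admissible follows from
$\norm{\dive V}_{L^2}\le\norm{\nabla V}_{L^2}$. To see that it cannot be
improved we take
\[
W=-AS^{-1}\nabla(\eta u),\qquad S=\sqrt{A^TA+\e^2\,\mathrm{Id}_d},
\]
where $\eta$ is a fixed cut-off function and $u\in H^1_0(B_1)$ solves the
obstacle problem with obstacle $\frac\e8-\frac12Sx\cdot x$. Two observations
make the argument short.
\begin{enumerate}[(1)]
\item The obstacle has height $\e/8$, so the Dirichlet energy of $u$ is
$O(\e)$ times the measure of its coincidence set. The error due to $\eta$ is
therefore negligible, whatever the size and the shape of this set.
\item The matrix $AS^{-1}$ is a contraction, so composing with it does not
increase the energy. Matrices with a kernel are therefore handled in the same
way as injective ones.
\end{enumerate}

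\noindent{\it Comparison with the earlier proofs.}
The proof in \cite{SV1} truncates arbitrary competitors by means of
Hardy-type inequalities, with separate arguments for $d=2$ and $d\ge3$. It
then constructs a minimizer of the capacitary problem as a limit of measure
constrained minimizers, using a capacity estimate to keep the contact sets
from escaping to infinity. Finally, it treats $1<n<d$ by dimension reduction
and quotes the case $n=1$ from \cite{MTV}. In \cite{SV2} the minimizer is
built instead from the Newtonian potential of an ellipsoid, whose axes solve a
nonlinear system, while the link with $\Lambda^*(A)$ and the case $n<d$ are
taken from \cite{SV1}. None of these steps is needed below. On the other hand,
we do not reprove the further results of those papers on the existence, the
uniqueness and the shape of the capacitary minimizer.
\medskip

\noindent{\it Origin of the ingredients.}
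Lemma \ref{lemma_div} is classical. Its proof is Van Hove's Fourier argument
\cite{VH}, and such inequalities underlie the translation method in the theory
of composites \cite{M}. For injective $A$ and decaying $W$, the resulting
lower bound is part of \cite[Theorem 1.1]{SV2}. Obstacle problems with
quadratic obstacles were used by Liu, James and Leo \cite[Section 2]{LJL} to
produce potentials with a prescribed Hessian on a set. Closest to our
construction is \cite[Section 1.2]{SV2}, which sketches how the capacitary
minimizer arises, for injective $A$, from the gradient of a solution to the
obstacle problem in the whole space. Our competitor is a localized and
regularized version of theirs. Lemma \ref{lemma_obstacle} is essentially the
Lewy--Stampacchia estimate \cite{LS}, and we include its proof. The elementary
identity \eqref{eq_energy_gap} is also the starting point of \cite{SV1}. What
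we add is the use of observations (1) and (2), which remove the need to solve
any problem in the whole space or to reduce the dimension.
\medskip

Section \ref{sec_lower} contains the lower bound and Section \ref{sec_upper}
the competitor. Theorem \ref{theo_main} is deduced in Section \ref{sec_proof}.

\subsection{Notation and standard facts}

Functions in $H^1_0(B_R)$ are extended by zero to $\R^d$, and
$f^\pm:=\max\{\pm f,0\}$. Besides Plancherel's theorem, the Poincar\'e
inequality and the direct method, we use the following fact, see
\cite[Lemmas 7.6 and 7.7]{GT}: if $f\in H^1_{loc}$, then
$f^+\in H^1_{loc}$,
\begin{equation}\label{eq_locality}
\nabla f^+=\chi_{\{f>0\}}\nabla f,
\qquad\text{and}\qquad
\nabla f=0\ \text{ a.e. on }\{f=0\}.
\end{equation}
We call a matrix $M$ a \emph{contraction} if $|Mz|\le|z|$ for all $z$. In this
case
\begin{equation}\label{ineq_contraction}
|\nabla(MW)|^2=\sum_j|M\partial_jW|^2\le|\nabla W|^2 .
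\end{equation}

\section{A lower bound through the divergence}\label{sec_lower}

In this section we bound the energy of a map from below by the measure of its
contact set.

\begin{lemma}\label{lemma_div}
Every $V=(v_1,\dots,v_d)\in D^{1,2}(\R^d,\R^d)$ satisfies
\[
\int_{\R^d}(\dive V)^2\,dx\le\int_{\R^d}|\nabla V|^2\,dx .
\]
\end{lemma}

\begin{proof}
Let $G_{i,j}$ be the Fourier transform of $\partial_jv_i\in L^2(\R^d)$. The
identity $\partial_l(\partial_jv_i)=\partial_j(\partial_lv_i)$ holds in
$H^{-1}(\R^d)$, so $\xi_lG_{i,j}=\xi_jG_{i,l}$ for a.e.\ $\xi$. Multiplying by
$\xi_l$ and summing over $l$, we find $G_{i,j}=c_i\xi_j$, where
$c_i:=|\xi|^{-2}\sum_lG_{i,l}\xi_l$. By the Cauchy--Schwarz inequality,
\[
\Big|\sum_iG_{i,i}\Big|^2\le|c|^2|\xi|^2=\sum_{i,j}|G_{i,j}|^2 .
\]
It remains to integrate in $\xi$ and to apply Plancherel's theorem.
\end{proof}

\begin{proposition}\label{prop_lower}
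If $A\in\R^{k,d}$ is nonzero and $W\in D^{1,2}(\R^d,\R^k)$, then
\[
\int_{\R^d}|\nabla W|^2\,dx\ge\norm{A}_*^2\,|\{W(x)=Ax\}| .
\]
\end{proposition}

\begin{proof}
Take a singular value decomposition $A=\sum_{i=1}^n\sigma_i\,q_ip_i^T$, with
orthonormal vectors $p_i\in\R^d$ and orthonormal vectors $q_i\in\R^k$. The
matrix $P:=\sum_{i=1}^np_iq_i^T\in\R^{d,k}$ is a contraction and
$\Tr(PA)=\norm{A}_*$. By \eqref{eq_locality}, a.e.\ on $\{W(x)=Ax\}$ we have
$\nabla W=A$, and hence $\dive(PW)=\norm{A}_*$. Lemma \ref{lemma_div} and
\eqref{ineq_contraction} give
\[
\norm{A}_*^2\,|\{W(x)=Ax\}|
\le\int_{\R^d}\big(\dive(PW)\big)^2\,dx
\le\int_{\R^d}|\nabla(PW)|^2\,dx
\le\int_{\R^d}|\nabla W|^2\,dx .\qedhere
\]
\end{proof}

\section{A competitor from the obstacle problem}\label{sec_upper}

In this section we show that the constant in Proposition \ref{prop_lower} is
sharp, even among maps supported in $B_1$. We first prove the properties of
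the obstacle problem that we need.

\begin{lemma}\label{lemma_obstacle}
Let $\tau>0$ be a constant, and let $\psi\in C^\infty(\R^d)$ satisfy
$-\Delta\psi=\tau$ in $\R^d$ and $\psi<0$ outside $\overline{B}_{1/2}$. There
is $u\in H^1_0(B_1)$ such that, letting $K:=\{x\in B_1:u(x)=\psi(x)\}$,
\begin{enumerate}[(i)]
\item $u\ge0$ and $u\ge\psi$ a.e.\ in $B_1$;
\item $\Delta u\in L^\infty(B_1)$ and $0\le-\Delta u\le\tau\chi_K$ a.e.\ in
$B_1$;
\item $\int_{B_1}|\nabla u|^2\,dx\le\tau\int_K\psi\,dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional
\[
F(w):=\int_{B_1}\Big(\frac12|\nabla w|^2+\tau(\psi-w)^+\Big)\,dx
\]
is convex, continuous and coercive on $H^1_0(B_1)$, so it has a minimizer $u$.
Let $\varphi\in H^1_0(B_1)$ be nonnegative. The right derivatives of
$F(u+t\varphi)$ and $F(u-t\varphi)$ at $t=0$ are nonnegative. Computing them
by dominated convergence, we get
\begin{equation}\label{ineq_EL}
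\tau\int_{\{u<\psi\}}\varphi\,dx
\le\int_{B_1}\nabla u\cdot\nabla\varphi\,dx
\le\tau\int_{\{u\le\psi\}}\varphi\,dx .
\end{equation}
For $\varphi=u^-$ the first inequality gives
$\int_{B_1}|\nabla u^-|^2\,dx\le0$, so $u\ge0$. Consequently
$\varphi=(\psi-u)^+$ vanishes outside $\overline{B}_{1/2}$ and is admissible.
For this choice, an integration by parts and the first inequality give
\[
\int_{B_1}|\nabla\varphi|^2\,dx
=\int_{B_1}\nabla(\psi-u)\cdot\nabla\varphi\,dx
=\tau\int_{\{u<\psi\}}\varphi\,dx-\int_{B_1}\nabla u\cdot\nabla\varphi\,dx
\le0 .
\]
Thus $u\ge\psi$, and (i) holds. Now \eqref{ineq_EL} says that the distribution
$-\Delta u$ is a nonnegative measure in $B_1$, bounded above by
$\tau\chi_K\,dx$. This proves (ii). Finally, (iii) is the second inequality in
\eqref{ineq_EL} with $\varphi=u$.
\end{proof}

\begin{proposition}\label{prop_upper}
If $A\in\R^{k,d}$ is nonzero and $\Lambda>\norm{A}_*^2$, then there is
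$W\in H^1_0(B_1,\R^k)$ such that
\[
\int_{B_1}|\nabla W|^2\,dx<\Lambda\,|\{W(x)=Ax\}| .
\]
\end{proposition}

\begin{proof}
For $\e>0$ we set
\[
S:=\sqrt{A^TA+\e^2\,\mathrm{Id}_d},\qquad
\tau:=\Tr S,\qquad
\psi(x):=\frac\e8-\frac12Sx\cdot x .
\]
We have $-\Delta\psi=\tau$ and, since $S\ge\e\,\mathrm{Id}_d$, also
$\psi(x)\le\frac\e2\big(\frac14-|x|^2\big)$. Let $u$ and $K$ be given by Lemma
\ref{lemma_obstacle}. By (i), $K\subset B_{1/2}$ up to a null set, and
$u\not\equiv0$ because $\psi(0)>0$. Hence, by (iii),
\begin{equation}\label{ineq_small_energy}
0<\int_{B_1}|\nabla u|^2\,dx\le\e\tau|K| .
\end{equation}
In particular $|K|>0$.

Fix $\eta\in C_c^\infty(B_1)$, depending only on $d$, with $\eta=1$ in
$B_{1/2}$, and let $v:=\eta u$. Then
\[
\Delta v=\eta\Delta u+\big(2\nabla\eta\cdot\nabla u+u\Delta\eta\big).
\]
By (ii), the first term is bounded in absolute value by $\tau\chi_K$. The term
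in brackets vanishes a.e.\ on $K$ and, by the Poincar\'e inequality, the
integral of its square is at most $C_d\int_{B_1}|\nabla u|^2\,dx$, with $C_d$
depending only on $d$. So $\Delta v\in L^2(\R^d)$. Plancherel's theorem and
\eqref{ineq_small_energy} then show that $v\in H^2(\R^d)$ and
\begin{equation}\label{ineq_hessian}
\int_{\R^d}|\nabla^2v|^2\,dx=\int_{\R^d}(\Delta v)^2\,dx
\le(\tau^2+C_d\,\e\tau)\,|K| .
\end{equation}

Since $v$ has compact support in $B_1$, the map
\[
W:=-AS^{-1}\nabla v
\]
belongs to $H^1_0(B_1,\R^k)$. Almost everywhere on $K$ we have $v=\psi$, hence
$\nabla v=-Sx$ by \eqref{eq_locality}, and hence $W(x)=Ax$. Moreover $AS^{-1}$
is a contraction, because $|Sz|^2=|Az|^2+\e^2|z|^2$ for all $z\in\R^d$. As
$\e\to0^+$ we have $\tau\to\norm{A}_*$, so we can choose $\e$ with
$\tau^2+C_d\,\e\tau<\Lambda$. By \eqref{ineq_contraction},
\eqref{ineq_hessian} and $|K|>0$, we conclude that
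\[
\int_{B_1}|\nabla W|^2\,dx\le\int_{\R^d}|\nabla^2v|^2\,dx
<\Lambda|K|\le\Lambda\,|\{W(x)=Ax\}| .\qedhere
\]
\end{proof}

\section{Computation of the threshold}\label{sec_proof}

In this last section we apply the two propositions twice, first to $A$ and
then to $A_1$.

\begin{proof}[\textbf{Proof of Theorem \ref{theo_main}}]
\textbf{Step 1. The value of $\Lambda^*(A)$.}
Let $R>0$ and $W\in H^1_0(B_R,\R^k)$. Since $\int_{B_R}\nabla W\,dx=0$ and
$\ker A$ is a null set,
\begin{equation}\label{eq_energy_gap}
J_\Lambda(Ax-W,B_R)-J_\Lambda(Ax,B_R)
=\int_{\R^d}|\nabla W|^2\,dx-\Lambda\,|\{W(x)=Ax\}| .
\end{equation}
If $\Lambda\le\norm{A}_*^2$, the right hand side is always nonnegative, by
Proposition \ref{prop_lower}. If $\Lambda>\norm{A}_*^2$, it is negative for
some $W\in H^1_0(B_1,\R^k)$, by Proposition \ref{prop_upper}. Thus $Ax$ is a
global minimizer of $J_\Lambda$ exactly when $\Lambda\le\norm{A}_*^2$, and so
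$\Lambda^*(A)=\norm{A}_*^2$. It follows that
\[
\Lambda^*(A)-\norm{A}^2=2\sum_{1\le i<j\le n}\sigma_i\sigma_j ,
\]
which is positive when $n>1$ and zero when $n=1$.
\smallskip

\textbf{Step 2. The value of the infimum.}
Let $I$ be the infimum in \eqref{eq_main}. From $AA^T=A_1A_1^T$ we get
$\norm{A_1}_*=\norm{A}_*$. Proposition \ref{prop_lower}, applied to $A_1$ in
$\R^n$, therefore gives $I\ge\norm{A}_*^2$.

Conversely, let $\Lambda>\norm{A}_*^2$ and let $W$ be given by Proposition
\ref{prop_upper} for $A_1$ in $\R^n$. The set $\{W(y)=A_1y\}$ has positive and
finite measure, which we write as $r^n$. The map $W_r(y):=r^{-1}W(ry)$ belongs
to $D^{1,2}(\R^n,\R^k)$ and satisfies
\[
|\{W_r(y)=A_1y\}|=1
\qquad\text{and}\qquad
\int_{\R^n}|\nabla W_r|^2\,dy=r^{-n}\int_{\R^n}|\nabla W|^2\,dy<\Lambda .
\]
Hence $I<\Lambda$ for every $\Lambda>\norm{A}_*^2$. This gives
$I=\norm{A}_*^2$ and completes the proof of \eqref{eq_main}.
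\end{proof}

\end{document}
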